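\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\bb}{\mathbf}
\newcommand{\cc}{\mathscr}
\newcommand{\cn}{\mathord{\ulcorner}}
\newcommand{\x}{\mathord{\ast}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}

\begin{document}

\title{A short proof of additivity for d\'erivateur $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The additivity theorem for left pointed d\'erivateurs is deduced
from one simplicial homotopy, given by restriction along explicit
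maps of posets. This covers the d\'erivateurs represented by
complicial biWaldhausen categories. The same homotopy proves
additivity for the derived $K$-theory of an exact category.
\end{abstract}
\maketitle

\section{Introduction}

A d\'erivateur remembers the homotopy categories of all diagram
categories of a homotopy theory, and this is enough to carry out the
$S.$-construction. The resulting $K$-theory was introduced by
Maltsiniotis~\cite{M} and Garkusha~\cite{G1}, and Maltsiniotis
conjectured that it is additive. Garkusha~\cite[Theorem~4.5]{G2}
proved this for d\'erivateurs represented by nice complicial
biWaldhausen categories, by carrying Waldhausen's proof~\cite{W}
through a calculus of fractions. Cisinski and Neeman~\cite{CN}
settled the triangulated case by Neeman's method of regions.
Coley~\cite{C} treated left pointed d\'erivateurs in general, and
his proof is the simplest one we know of. He adapts the
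combinatorial homotopy of Grayson~\cite{Gr} to show that the middle
term of a cofibre sequence of morphisms of d\'erivateurs induces the
sum of the outer terms. This involves morphisms which are not strict
and have to be replaced by strict ones. The usual form of the
theorem is then deduced from this one.

Here we give a shorter proof, valid for every left pointed
d\'erivateur. The idea is as follows. An $n$-simplex of the edgewise
subdivision of the $S.$-construction on extensions is a system of
extensions $A_{ij}\to C_{ij}\to B_{ij}$ indexed by pairs in
$$0<\cdots<n<0'<\cdots<n'.$$
Take the unprimed part of this system, and push it out along the map
from $A_{ij}$ to the object obtained by priming all indices beyond a
moving threshold. When nothing is primed, nothing changes. When
everything is primed, we are pushing out along
$$A_{ij}\longrightarrow A_{jj}=0\longrightarrow A_{i'j'},$$
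and the extension splits. So a homotopy equivalence factors, up to
homotopy, through the split extensions, and the theorem follows.

At the end of~\cite[\S4]{G2} the obstacle to a proof without models
is identified: two arrows with a common source need not come with a
coherent span to push out. On the subdivision both arrows already
belong to one coherent diagram, and the span is a restriction of it.
In fact every map in diagram~\eqref{main} below, which contains the
whole proof, is a restriction along maps of posets. Thus nothing has
to be chosen or strictified. Nor do we need Quillen's Theorems~A
and~B, an $H$-space structure, or a model.

The statement proved is not new, and the ingredients have
precedents. Deforming an extension by pushing it out along its
subobject is Waldhausen's idea~\cite[\S1.4]{W}; it reappears in the
proofs of McCarthy~\cite{Mc} and of Fiore and Pieper~\cite{FP}. That
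subdivision allows one to replace Theorems~A and~B by an explicit
homotopy is Grayson's idea~\cite{Gr}, brought to d\'erivateurs by
Coley. Our contribution is to perform Waldhausen's pushout on the
subdivision, where it reduces to the table of indices~\eqref{table}.

\subsubsection*{Organization of the paper}
Section~\ref{prelim} prepares the diagram categories and the
subdivision. The main result, Theorem~\ref{add}, is proved in
section~\ref{proofsec}. Section~\ref{exact} applies the same
argument to exact categories. The Addendum contains the axioms, the
definition of $K$-theory, and proofs of the standard facts on Kan
extensions that we use.

\section{Kan extensions, ladders, subdivision}\label{prelim}

Throughout, $\bb D$ is a small left pointed d\'erivateur on finite
posets (see the Addendum). Subposets carry the induced order, and
$\Delta^n=\{0<\cdots<n\}$. For $X\in\bb D_{K\times J}$, $x\in K$ and
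$v\in J$, we have the restrictions $X_{x,-}\in\bb D_J$ and
$X_{-,v}\in\bb D_K$. A diagram \emph{vanishes} at a point if its
value there is a zero object.

\subsection{Induced diagrams}

Let $\iota:P\subset J$ be a subposet. Call $X\in\bb D_J$
\emph{induced from $P$} if it lies in the essential image of
$\iota_!$. For example, a diagram on $\Box=\Delta^1\times\Delta^1$
is \emph{cocartesian} if it is induced from
$\cn=\Box\setminus\{(1,1)\}$. Put $P/z=\{x\in P: x\le z\}$. A
subposet is \emph{reflective} if its inclusion has a left adjoint.

The next two lemmas are standard (cf.~\cite{Gro}). They are derived
from the axioms in~\ref{standard}.

\begin{lem}\label{kan}
Let $P\subset Q\subset J$ and $X\in\bb D_J$.
\begin{enumerate}
\item Restriction is an equivalence from the diagrams induced from
$P$ to $\bb D_P$.
\item $X$ is induced from $P$ if and only if
$\hocolim_{P/z}X\to X_z$ is invertible for all $z\notin P$. Here
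$P/z$ may be replaced by any reflective subposet of it.
\item $X$ is induced from $P$ if and only if $X$ is induced from $Q$
and $X|_Q$ is induced from $P$.
\item $Z\in\bb D_{K\times J}$ is induced from $K\times P$ if and
only if every $Z_{x,-}$ is induced from $P$.
\item If $P$ is upward or downward closed, restriction is an
equivalence from the diagrams vanishing outside $P$ to $\bb D_P$.
\item A square with an invertible edge $(0,0)\to(1,0)$ is
cocartesian if and only if its edge $(0,1)\to(1,1)$ is invertible.
\end{enumerate}
\end{lem}

\begin{lem}\label{closed}
Let $X\in\bb D_{K\times J}$ be induced from $K\times P$. If
$X_{-,v}$ vanishes at a given point of $K$, or is cocartesian on a
given square $\Box\to K$, for all $v\in P$, then the same is true
for all $v\in J$.
\end{lem}

\subsection{Ladders and hooks}

Picture $J_k=\Delta^k\times\Delta^1$ as $k+1$ rows
$(a,0)\to(a,1)$, with row $0$ on top. The \emph{hook}
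$\Gamma_k\subset J_k$ consists of the top row and the left column:
$$(0,1)\longleftarrow(0,0)\longrightarrow(1,0)\longrightarrow\cdots
\longrightarrow(k,0).$$
An object of $\bb D_{J_k}$ is a \emph{ladder} if the square on rows
$a$ and $b$ is cocartesian whenever $a<b$. For $a=b$ this is
automatic by Lemma~\ref{kan}(6). Hence deleting or repeating a row
takes ladders to ladders. The following is a form of the pasting law
for pushouts.

\begin{lem}\label{ladder}
$X\in\bb D_{J_k}$ is a ladder if and only if it is induced from
$\Gamma_k$.
\end{lem}

\begin{proof}
Let $Q_a$ be the union of $\Gamma_k$ and rows $0,\dots,a$. The
points outside $Q_a$ are the $(b,1)$ with $b>a$. The subposet
$\{(a,0),(a,1),(b,0)\}$ of $Q_a/(b,1)$ is reflective: send $(c,e)$
to $(a,e)$ if $c\le a$, and to $(b,0)$ otherwise. By
Lemma~\ref{kan}(2), $X$ is induced from $Q_a$ if and only if its
squares on rows $a,b$ are cocartesian for all $b>a$. So $X$ is a
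ladder if and only if it is induced from every $Q_a$. By
Lemma~\ref{kan}(3) this is equivalent to being induced from
$Q_0=\Gamma_k$.
\end{proof}

Let $w=w_0\dots w_k$ be a word in the letters $0$ and $\x$. A
diagram on $J_k$ or on $\Gamma_k$ has \emph{type $w$} if it vanishes
at $(a,0)$ whenever $w_a=0$.

\begin{defs}
Let $\cc L_n(w)\subset\bb D_{\Ar\Delta^n\times J_k}$ be the full
subcategory of those $X$ for which every $X_{-,v}$ is in $S_n\bb D$
and every $X_{x,-}$ is a ladder of type $w$. Let
$\cc H_n(w)\subset\bb D_{\Ar\Delta^n\times\Gamma_k}$ be the full
subcategory of those $X$ for which every $X_{-,v}$ is in $S_n\bb D$
and every $X_{x,-}$ has type $w$.
\end{defs}

As $n$ varies these form simplicial categories. Taking nerves of the
groupoids of isomorphisms, we obtain bisimplicial sets
$$L(w)=i.\cc L.(w),\qquad H(w)=i.\cc H.(w).$$
A ladder of type $\x0$ is an extension, so $L(\x0)=i.S.\bb E$, where
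$\bb E$ is the d\'erivateur of extensions in $\bb D$
(see~\ref{Sconstr}).

A map of bisimplicial sets is called a homotopy equivalence if its
geometric realization is one. We use the \emph{realization
lemma}~\cite[IV.1]{GJ}: this is the case if the map is a weak
equivalence in each degree of one of the two directions.

\begin{prop}\label{hook}
The restriction $r:\cc L_n(w)\to\cc H_n(w)$ is an equivalence of
categories. Hence $r:L(w)\to H(w)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
By Lemmas~\ref{ladder} and~\ref{kan}(4),(1), restriction is an
equivalence from the diagrams $X$ all of whose $X_{x,-}$ are ladders
to $\bb D_{\Ar\Delta^n\times\Gamma_k}$. The type of such an $X$ can
be read off on the hook. By Lemma~\ref{closed}, so can the condition
that all $X_{-,v}$ lie in $S_n\bb D$.
\end{proof}

\subsection{Subdivision}

Write $\Delta^m\star\Delta^n=\{0<\cdots<m<0'<\cdots<n'\}$. The
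\emph{edgewise subdivision} of a simplicial object $Y$ is given by
$(\sd Y)_n=Y(\Delta^n\star\Delta^n)$. Restriction to the unprimed
copy of $\Delta^n$ is a simplicial map $\epsilon:\sd Y\to Y$. The
following fact is well known.

\begin{lem}\label{sd}
If $Y$ is a simplicial object in simplicial sets, then
$\epsilon:\sd Y\to Y$ is a homotopy equivalence.
\end{lem}

\begin{proof}
By the realization lemma we may assume that each $Y_n$ is a set.
Then $\epsilon$ is the diagonal of the bisimplicial map
$Y(\Delta^m\star\Delta^n)\to Y(\Delta^m)$, so it suffices to treat
this map for fixed $m$. It has a section, induced by collapsing all
primed elements to $m$. For $\beta:\Delta^n\to\Delta^1$, consider
the endomorphism of $\Delta^m\star\Delta^n$ which sends $j'$ to $m$
if $\beta(j)=0$ and fixes all other elements. These endomorphisms
give a simplicial homotopy from the composite of the map and its
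section to the identity.
\end{proof}

\section{The additivity theorem}\label{proofsec}

Let $s,q:\bb E\to\bb D$ evaluate an extension at $(0,0)$ and at
$(1,1)$.

\begin{thm}[Additivity]\label{add}
For every left pointed d\'erivateur $\bb D$, the map
$$(s_*,q_*):i.S.\bb E\longrightarrow i.S.\bb D\times i.S.\bb D$$
is a homotopy equivalence. In particular, this holds if $\bb D$ is
represented by a nice complicial biWaldhausen category in the sense
of~\cite{G2}.
\end{thm}

Put $Y=i.S.\bb E=L(\x0)$. We regard it as a simplicial object in the
$S.$-direction, and subdivide in that direction. Let $\partial_a$
denote deletion of row $a$. This is defined on ladders, and also on
hooks if $a>0$. Let $\delta:Y\to L(\x\x0)$ repeat row~$0$. The role
of the split extensions is played by the map
$$\sigma=\partial_0:L(0\x0)\longrightarrow Y.$$
The theorem will follow from two lemmas.

\begin{lem}\label{split}
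The composite $(s_*,q_*)\sigma$ is a homotopy equivalence.
\end{lem}

\begin{lem}\label{homotopy}
There are maps $h:\sd Y\times\Delta[1]\to H(\x\x0)$ and
$g:\sd Y\to H(\x0\x0)$ such that the ends of the homotopy $h$ are
$h_0=r\delta\epsilon$ and $h_1=\partial_1g$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{add}]
By Lemma~\ref{homotopy} the diagram
\begin{equation}\label{main}
\vcenter{\xymatrix{
\sd Y\ar[r]^-g\ar[d]_1&H(\x0\x0)\ar[d]^{\partial_1}
 &L(\x0\x0)\ar[l]_-r\ar[r]^-{\partial_0}\ar[d]^{\partial_1}
 &L(0\x0)\ar[d]^\sigma\\
\sd Y\times\Delta[1]\ar[r]^-h&H(\x\x0)
 &L(\x\x0)\ar[l]_-r\ar[r]^-{\partial_0}&Y\\
\sd Y\ar[u]^0\ar[rr]^-\epsilon&&Y\ar[u]^\delta\ar@{=}[ur]&
}}
\end{equation}
commutes strictly. The maps $r$ are homotopy equivalences by
Proposition~\ref{hook}. So in the homotopy category
$$\epsilon=\partial_0r^{-1}h_0=\partial_0r^{-1}h_1
=\sigma\,\partial_0r^{-1}g.$$
Since $\epsilon$ is invertible there by Lemma~\ref{sd}, $\sigma$ has
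a right inverse. By Lemma~\ref{split} it has a left inverse. Hence
$\sigma$ is a homotopy equivalence, and by Lemma~\ref{split} again
so is $(s_*,q_*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
It suffices to show that for each $n$ the functor
$$\cc L_n(0\x0)\longrightarrow S_n\bb D\times S_n\bb D,\qquad
X\longmapsto(X_{-,(1,0)},X_{-,(2,1)})$$
is an equivalence. The map $X_{-,(0,1)}\to X_{-,(2,1)}$ is
invertible, by Lemma~\ref{kan}(6) applied pointwise to the square on
rows $0$ and $2$. So our functor is isomorphic to the equivalence
$r$ followed by
$$\cc H_n(0\x0)\longrightarrow S_n\bb D\times S_n\bb D,\qquad
X\longmapsto(X_{-,(1,0)},X_{-,(0,1)}).$$
This functor discards two zero entries, the maximal one at $(2,0)$
and then the minimal one at $(0,0)$. Zero objects belong to
$S_n\bb D$, so it is an equivalence by Lemma~\ref{kan}(5), used
twice, and the Disjoint Union Axiom.
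\end{proof}

\begin{proof}[Proof of Lemma~\ref{homotopy}]
For $\alpha:\Delta^n\to\Delta^1$ and $i\in\Delta^n$, put
$i^\alpha=i$ if $\alpha(i)=0$ and $i^\alpha=i'$ if $\alpha(i)=1$.
Then $i\mapsto i^\alpha$ is a monotone map
$\Delta^n\to\Delta^n\star\Delta^n$. Define
\begin{align*}
\phi_\alpha&:\Ar\Delta^n\times\Gamma_2\longrightarrow
  \Ar(\Delta^n\star\Delta^n)\times\Box,\\
\psi&:\Ar\Delta^n\times\Gamma_3\longrightarrow
  \Ar(\Delta^n\star\Delta^n)\times\Box
\end{align*}
by the table
\begin{equation}\label{table}
\begin{array}{c|c|c}
v&\phi_\alpha(i,j;v)&\psi(i,j;v)\\ \hline
(0,1)&(i,j;0,1)&(i,j;0,1)\\
(0,0)&(i,j;0,0)&(i,j;0,0)\\
(1,0)&(i^\alpha,j^\alpha;0,0)&(j,j;0,0)\\
(2,0)&(i^\alpha,j^\alpha;1,0)&(i',j';0,0)\\
(3,0)&&(i',j';1,0)
\end{array}
\end{equation}
Each entry is monotone in $(i,j)$. Both maps are monotone in $v$,
because $(i,j)\le(i^\alpha,j^\alpha)$ and
$(i,j)\le(j,j)\le(i',j')$.

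Let $X\in S_{2n+1}\bb E$, viewed as a diagram on
$\Ar(\Delta^n\star\Delta^n)\times\Box$. The entry $(j,j;0,0)$ of the
table gives a zero diagram on $\Ar\Delta^n$. Every other entry gives
the restriction of some $X_{-,u}\in S_{2n+1}\bb D$ along a monotone
map $\Delta^n\to\Delta^n\star\Delta^n$. So all entries give objects
of $S_n\bb D$. The last entry in each column gives zero, since
$X_{-,(1,0)}$ is zero. We therefore have functors
$$\phi_\alpha^*:S_{2n+1}\bb E\longrightarrow\cc H_n(\x\x0),\qquad
\psi^*:S_{2n+1}\bb E\longrightarrow\cc H_n(\x0\x0).$$

For $\theta:\Delta^m\to\Delta^n$ we have
$(\theta\star\theta)(i^{\alpha\theta})=\theta(i)^\alpha$ and
$(\theta\star\theta)(i')=\theta(i)'$. Thus the table is natural in
$\Delta^n$, and $h(X,\alpha)=\phi_\alpha^*X$ and $g(X)=\psi^*X$ are
simplicial maps. If $\alpha$ is constant at $0$, then
$i^\alpha=i$, and the table gives $h_0=r\delta\epsilon$. If $\alpha$
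is constant at $1$, then $i^\alpha=i'$, and the column of
$\phi_\alpha$ is the column of $\psi$ with the entry at $v=(1,0)$
removed. This says that $h_1=\partial_1g$.
\end{proof}

\section{The derived $K$-theory of an exact category}\label{exact}

This section is not needed for Theorem~\ref{add}. It shows that
diagram~\eqref{main} also gives the other additivity theorem
of~\cite{G2}. Let $\cc A$ be a small exact category with a chosen
zero object, and let $\cc E$ be its category of short exact
sequences. An \emph{exact equivalence} is an exact functor with an
exact quasi-inverse.

\begin{thm}\label{anyF}
Let $F$ be a functor from small exact categories to simplicial sets
which sends exact equivalences to weak equivalences and preserves
binary products up to weak equivalence. Then
$$(s_*,q_*):F(S.\cc E)\longrightarrow F(S.\cc A)\times F(S.\cc A)$$
is a homotopy equivalence.
\end{thm}

For $F=i.D^b(-)$ this is~\cite[Theorem~3.1]{G2}. For $F=i.(-)$ it is
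the classical additivity theorem for exact categories.

\begin{proof}
Define $\cc L_n(w)$ and $\cc H_n(w)$ as before, using ordinary
diagrams in $\cc A$ and the chosen zero object, and requiring the
arrows $(a,0)\to(a,1)$ to be admissible monomorphisms. Then
$\cc L_n(\x0)=S_n\cc E$.

A square with admissible monomorphisms $A\rightarrowtail C$ and
$A'\rightarrowtail C'$ as rows is cocartesian if and only if
$A\to C\oplus A'\to C'$ is short exact~\cite[2.12]{B}. By the five
lemma and the $3\times3$ lemma~\cite[3.2, 3.6]{B}, it follows that
$\cc L_n(w)$ and $\cc H_n(w)$ are closed under extensions, so they
are exact categories with the pointwise structure. By the $3\times3$
lemma, forming pushouts takes short exact sequences of hooks to short
exact sequences of ladders. Hence it preserves the conditions
defining $S_n\cc A$, and gives an exact quasi-inverse to
$r:\cc L_n(w)\to\cc H_n(w)$. Since
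$\cc H_n(0\x0)=S_n\cc A\times S_n\cc A$, the functor in the proof of
Lemma~\ref{split} is an exact equivalence as well.

The functors $\phi_\alpha^*$, $\psi^*$, $\partial_a$ and $\delta$
are restrictions, hence exact, and satisfy the same identities as
before. Put $L(w)=F(\cc L.(w))$ and $H(w)=F(\cc H.(w))$. We obtain
diagram~\eqref{main} and conclude as in Theorem~\ref{add}.
\end{proof}

\section{Addendum}

\subsection{The axioms}

We follow the terminology of~\cite[\S6]{G2}. A \emph{pred\'erivateur}
is a strict $2$-functor $\bb D$ assigning a category $\bb D_J$ to
each finite poset $J$, a restriction functor
$f^*:\bb D_J\to\bb D_I$ to each monotone map $f:I\to J$, and a
natural transformation $f^*\to g^*$ to each relation $f\le g$. The
one-point poset is denoted by $0$, and $X_z\in\bb D_0$ is the value
of $X$ at $z$. We call $\bb D$ a \emph{left d\'erivateur} if it
satisfies the following axioms.

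\smallskip\noindent\emph{Isomorphism Axiom.} A morphism of $\bb D_J$
which is invertible at every point is invertible.

\smallskip\noindent\emph{Disjoint Union Axiom.} The restriction
$\bb D_{I\sqcup J}\to\bb D_I\times\bb D_J$ is an equivalence, and
$\bb D_\emptyset$ is equivalent to the terminal category.

\smallskip\noindent\emph{Kan Extension Axiom.} Every $f^*$ has a left
adjoint $f_!$. For $p:I\to0$ we write $p_!=\hocolim_I$.

\smallskip\noindent\emph{Base Change Axiom.} The canonical map
$\hocolim_{\{x:f(x)\le z\}}X\to(f_!X)_z$ is invertible.

\smallskip
Of the conditions making $\bb D$ \emph{pointed} we need only two
consequences.
\begin{enumerate}
\item[(P1)] Every $\bb D_J$ has a zero object.
\item[(P2)] If $\iota:P\subset J$ is downward closed, then
$\iota^*$ has a right adjoint $\iota_*$, the counit
$\iota^*\iota_*\to1$ is invertible, and every $\iota_*X$ vanishes
outside $P$.
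\end{enumerate}
Property (P1) is recorded in~\cite[\S6.1]{G2}. Property (P2) is the
base change condition imposed there on open immersions, because
$\{x\in P:x\ge z\}$ has least element $z$ if $z\in P$ and is empty
otherwise. Restrictions are right adjoints, so they preserve zero
objects. By the Isomorphism Axiom, a diagram is zero if and only if
it vanishes everywhere.

\subsection{The $S.$-construction and extensions}\label{Sconstr}

Let $\Ar\Delta^n\subset\Delta^n\times\Delta^n$ consist of the pairs
$(i,j)$ with $i\le j$. The full subcategory
$S_n\bb D\subset\bb D_{\Ar\Delta^n}$ consists of the diagrams which
vanish at every $(i,i)$ and are cocartesian on every square
$$\xymatrix@=16pt{(i,j)\ar[r]\ar[d]&(i,k)\ar[d]\\
(j,j)\ar[r]&(j,k)}$$
with $i<j<k$. By Lemma~\ref{kan}(6) and its transpose, the squares
with $i=j$ or $j=k$ are automatically cocartesian. So restriction
makes $S.\bb D$ a simplicial category. By the same lemma, $S_n\bb D$
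contains the zero diagrams. Let $i.S_n\bb D$ be the nerve of its
groupoid of isomorphisms. The \emph{$K$-theory space} is
$K(\bb D)=\Omega|i.S.\bb D|$.

The d\'erivateur of \emph{extensions} has as $\bb E_I$ the full
subcategory of those $X\in\bb D_{I\times\Box}$ which are induced from
$I\times\cn$ and vanish on $I\times\{(1,0)\}$. By
Lemma~\ref{kan}(4) this means that every $X_{x,-}$ is a ladder of
type $\x0$. By Lemma~\ref{closed}, left Kan extension in $\bb D$
along $\cn\times\Box\subset\Box\times\Box$ carries $\bb E_{\cn}$ into
$\bb E_\Box$, so it is also the Kan extension for $\bb E$. Hence, by
Lemma~\ref{kan}(4), a square $X\in\bb E_\Box$ is cocartesian if and
only if the four squares $X_{-,v}$ are. Zero objects are also
detected pointwise. Therefore $S_n\bb E=\cc L_n(\x0)$.

\subsection{Proofs of the standard lemmas}\label{standard}

\begin{proof}[Proof of Lemma~\ref{kan}]
Let $u:R\subset R'$ be reflective, with left adjoint $l$, and let
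$p:R\to0$. Since $1\le ul$ and $lu=1$, the $2$-functoriality of
$\bb D$ gives an adjunction $u^*\dashv l^*$ whose counit is the
identity. Thus restriction
$$\Hom(Z,l^*p^*T)\longrightarrow\Hom(u^*Z,p^*T)$$
is bijective for $Z\in\bb D_{R'}$ and $T\in\bb D_0$. This says that
the canonical map $\hocolim_RZ\to\hocolim_{R'}Z$ is invertible. In
particular, a homotopy colimit over a poset with a largest element
is the value at that element.

(1), (2). Let $\iota:P\subset J$. For $z\in P$ the poset $P/z$ has
largest element $z$. By base change the unit $1\to\iota^*\iota_!$ is
therefore invertible, and $\iota_!$ is fully faithful. This proves
(1), and shows that $X$ is induced from $P$ if and only if the
counit $\iota_!\iota^*X\to X$ is invertible. At a point $z$ the
counit is the map $\hocolim_{P/z}X\to X_z$, which is invertible if
$z\in P$. Together with the first paragraph this proves (2).

(3). The Kan extension from $P$ to $J$ is the composite of those
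from $P$ to $Q$ and from $Q$ to $J$, and the latter is fully
faithful.

(4). Apply (2), noting that $\{x\}\times(P/z)$ is reflective in
$(K/x)\times(P/z)$.

(5). If $P$ is upward closed, then $P/z$ is empty for $z\notin P$.
By (2), being induced from $P$ then means vanishing outside $P$, and
(1) applies. If $P$ is downward closed, $\iota_*$ is fully faithful
by (P2). For $X$ vanishing outside $P$ the unit
$X\to\iota_*\iota^*X$ is invertible on $P$ by a triangle identity,
and is a map of zero objects elsewhere. So these $X$ form the
essential image of $\iota_*$.

(6). Let $T=\{(0,0),(0,1)\}$. By (2), the restriction of the square
to $\cn$ is induced from $T$. By (3), the square is cocartesian if
and only if it is induced from $T$. By (2), this holds if and only
if the edge $(0,1)\to(1,1)$ is invertible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{closed}]
By Lemma~\ref{kan}(4) the hypothesis that $X$ be induced survives
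restriction along any map $K'\to K$. So we may assume $K=0$ in the
first case and $K=\Box$ in the second. In the first case $X$ is the
left Kan extension of a zero object, hence zero. In the second,
$X|_{\Box\times P}$ is induced from $\cn\times P$ by
Lemma~\ref{kan}(4). By Lemma~\ref{kan}(3), $X$ is induced from
$\cn\times P$, and therefore from $\cn\times J$. By
Lemma~\ref{kan}(4), every $X_{-,v}$ is cocartesian.
\end{proof}

\end{document}
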